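\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Stability boundaries for exact solutions of the defocusing nonlinear
Schr\"odinger equation with periodic potential in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A repulsive Bose--Einstein condensate in a two-dimensional lattice obeys the
defocusing nonlinear Schr\"odinger equation with a periodic potential. We
determine which of the elliptic function solutions of Deconinck, Frigyik and
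Kutz are linearly stable at every amplitude. They are exactly the solutions
without zeros whose phase advances by at most $\pi/2$ per lattice cell in each
direction. The other solutions without zeros are unstable at small amplitude and
stable above an explicit offset. Solutions with zeros are unstable at large
amplitude. The stability proofs rest on a general fact: in a one-dimensional
lattice, a Bloch wave without zeros that is energetically stable under period
doubling is linearly stable under all perturbations. This also gives the exact
stability boundary of the trigonometric solutions in a sinusoidal lattice that
varies in one direction.
\end{abstract}

\section{Introduction}

At the mean-field level, a dilute Bose--Einstein condensate is described by the
cubic nonlinear Schr\"odinger equation with a potential, or Gross--Pitaevskii
equation. In an optical lattice its basic stationary states are Bloch waves.
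Their density has the period of the lattice, and in general they carry a current.
Whether such a flow persists is a question of stability, and its breakdown has
been seen in experiments \cite{fallani}. For repulsive interactions in two
dimensions, the equation in scaled variables is
\begin{equation}\label{nls}
i\psi_t=-\tfrac12\Delta\psi+|\psi|^2\psi+V(x,y)\psi .
\end{equation}

Most of what is known concerns one dimension. Bronski et al.\ \cite{bcdk,bcdkp}
found exact solutions for an elliptic function potential. They proved that the
positive ones are linearly stable, and studied those with a current, or
nontrivial phase, numerically. Bronski and Rapti \cite{br} gave a sufficient
condition for the instability of real solutions, and verified it at small
amplitude near upper band edges. For a sinusoidal lattice, Wu and Niu \cite{wn}
found numerically that a Bloch wave can be a saddle point of the energy and still
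be linearly stable; see also \cite{mps}. They observed that instability always
begins with period doubling, and never while the phase advances by less than
$\pi/2$ per cell. The threshold $\pi/2$ is exact in the tight-binding model
\cite{smerzi}. We know of no earlier proof of either observation for the
continuous equation.

In two dimensions, Deconinck, Frigyik and Kutz \cite{dfk,dfk2} constructed exact
solutions for the potentials
\begin{equation}\label{pot}
V=-r_1^2(x)\,r_2^2(y)+\sum_{j=1}^2m_j^2k_j^2\sn^2(m_jx_j,k_j),\qquad
r_j^2=A_j\sn^2(m_jx_j,k_j)+B_j ,
\end{equation}
where $(x_1,x_2)=(x,y)$. They proved that the positive solution is linearly
stable. Their simulations indicated that solutions with zeros are unstable, and
that solutions with nontrivial phase are stable when the offsets $B_j$ are large
enough. The amount of offset needed was left to numerical experiment. Here we
prove stability and instability criteria that apply across the whole family.

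Section \ref{sec:res} recalls the solutions and states the results. Stability is
proved in Section \ref{sec:stab} and instability in Section \ref{sec:inst}.
Lattices that vary in one direction are treated in Section \ref{sec:one}. The
final section collects the physical consequences and the cases left open.

\section{Analytical Results}\label{sec:res}

Let $m_j>0$, $0\le k_j<1$ and $A_j\neq0$. The solutions of \cite{dfk} are
$\psi=\phi\,e^{-i\omega t}$, with $\omega=\omega_1+\omega_2$ and
\begin{gather}
\phi=\phi_1(x)\phi_2(y),\qquad \phi_j=r_je^{i\theta_j},\qquad
\theta_j'=c_j/r_j^2,\label{sol}\\
\omega_j=\tfrac12m_j^2\Big(1+k_j^2+k_j^2\frac{B_j}{A_j}\Big),\qquad
c_j^2=m_j^2\frac{B_j}{A_j}(A_j+B_j)(A_j+k_j^2B_j).\notag
\end{gather}
The parameters must make $r_j^2$ and $c_j^2$ nonnegative. If $c_j=0$, the factor
$\phi_j$ has trivial phase and is a multiple of $\sn$, $\cn$ or $\dn$. Only the
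factors $\sn$ and $\cn$ have zeros. Each factor solves the Lam\'e equation
$H_j\phi_j=\omega_j\phi_j$, where
\begin{equation}\label{lame}
H_j=-\tfrac12\partial_j^2+m_j^2k_j^2\sn^2(m_jx_j,k_j),\qquad
\operatorname{spec}H_j=\tfrac12m_j^2\big([k_j^2,1]\cup[1+k_j^2,\infty)\big).
\end{equation}
For $k_j>0$, the factors with $A_j<0$ fill the lower band, from $\dn$ to $\cn$.
Those with $A_j>0$ fill the upper band, starting from $\sn$.

Two quantities organize the results. The first is the \emph{amplitude} $s>0$,
introduced by replacing $(A_1,B_1)$ with $(sA_1,sB_1)$. This multiplies
$|\phi|^2$ and the first term of $V$ by $s$, and leaves $\theta_j$, $\omega_j$
and $H_j$ unchanged. The second is the \emph{phase advance} of a factor without
zeros over its lattice period $\ell_j=2K(k_j)/m_j$,
\[
\vartheta_j=|c_j|\int_0^{\ell_j}\frac{dx_j}{r_j^2}.
\]
Along the lower band, $\vartheta_j$ is the modulus of the quasimomentum and
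increases from $0$ to $\pi$. In the trigonometric case $k_j=0$, it equals $\pi$.

Perturbing $\phi$ by $ue^{-i\Omega t}+\bar ve^{i\bar\Omega t}$ and linearizing
gives, for $U=(u,v)$,
\begin{equation}\label{eig}
\cL U=\Omega JU,\qquad
\cL=\begin{pmatrix}H+|\phi|^2&\phi^2\\ \bar\phi^2&H+|\phi|^2\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Here $H=-\frac12\Delta+V+|\phi|^2-\omega$, so that $H\phi=0$. For the solutions
\eqref{sol}, $H=H_1+H_2-\omega$ does not depend on $s$.

The \emph{multiplier} of a function is the factor it gains under translation by
$\ell_j$. Let $\phi$ have multipliers $e^{ip_j}$. We say that $U$ is in
\emph{class} $\kappa=(\kappa_1,\kappa_2)$ if $u$ has multipliers
$e^{i(\kappa_j+p_j)}$ and $v$ has multipliers $e^{i(\kappa_j-p_j)}$. In each
class the spectrum of \eqref{eig} is discrete and symmetric under
$\Omega\to\bar\Omega$. The solution is \emph{linearly stable} if $\Omega$ is real
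for every real $\kappa$, and \emph{unstable} otherwise. By Bloch decomposition
this accounts for localized perturbations and for perturbations of any period
commensurate with the lattice.

The first result does not use the form of the potential. Write $a_+=\max(a,0)$.

\begin{theorem}\label{t1}
Let $V$ be smooth, with periods $\ell_1$ and $\ell_2$. Let
$\phi=\phi_1(x)\phi_2(y)$ be a stationary solution without zeros, whose factors
$\phi_j=r_je^{i\theta_j}$ have multipliers of modulus one. Put
\[
\Gamma_N=\sum_{j=1}^2\Big(1-\frac{\pi^2}{N^2\vartheta_j^2}\Big)_+\theta_j'^2,
\]
where terms with $\vartheta_j=0$ are omitted.
\begin{itemize}
\item[(i)] If $|\phi|^2\ge\Gamma_2$ everywhere, then $\phi$ is linearly stable.
\item[(ii)] If $|\phi|^2>\Gamma_N$ everywhere, then $\phi$ is nonlinearly
orbitally stable in $H^1$ on a block of $N\times N$ cells, with the
quasi-periodic boundary conditions that $\phi$ satisfies.
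\end{itemize}
\end{theorem}

Since $\Gamma_N\le|\nabla\theta|^2$, part (ii) holds for all $N$ under Landau's
condition that the flow be subsonic, $|\nabla\theta|^2<|\phi|^2$. In particular,
the $\dn\cdot\dn$ solution is nonlinearly stable. Part (i) reaches beyond
Landau's condition, to supersonic flows that are saddle points of the energy.
Neither part requires the phase quantization discussed in \cite{dfk}.

\begin{theorem}\label{t2}
Consider a solution \eqref{sol}, with all parameters fixed except $s$.
\begin{itemize}
\item[(a)] If $\phi$ has no zeros and $\vartheta_1,\vartheta_2\le\pi/2$, it is
linearly stable for every $s$.
\item[(b)] If $\phi$ has no zeros and $\max\vartheta_j>\pi/2$, it is unstable
for all sufficiently small $s$. With $b_j=\min(B_j,A_j+B_j)$, it is linearly
stable when
\begin{equation}\label{offset}
b_1b_2\ge\sum_{j=1}^2\Big(1-\frac{\pi^2}{4\vartheta_j^2}\Big)_+\frac{c_j^2}{b_j^2}.
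\end{equation}
The left side is proportional to $s$, and the right side is independent of $s$.
\item[(c)] If $\phi$ has zeros, it is unstable for all sufficiently large $s$.
If it also has trivial phase in both directions, it is unstable for every $s$,
with one possible exception. Up to exchanging $x$ and $y$, the exception is
\begin{equation}\label{exc}
\phi\propto\sn(m_1x,k_1)\dn(m_2y,k_2),\qquad m_1\le m_2,\qquad
m_2^2(1-k_2^2)<m_1^2k_1^2 .
\end{equation}
This solution is unstable for all sufficiently small and all sufficiently large $s$.
\end{itemize}
\end{theorem}

Thus (a) lists all the solutions that are stable at every amplitude. For the
trigonometric solutions with $A_j,B_j>0$, condition \eqref{offset} reads
\begin{equation}\label{trig}
B_1B_2\ge\frac34\sum_{j=1}^2m_j^2\Big(1+\frac{A_j}{B_j}\Big).
\end{equation}

When the lattice varies in one direction only, the boundary itself can be located.

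\begin{theorem}\label{t3}
Let $V=V(x)$ be smooth, with period $\ell$. Let $\phi=r(x)e^{i\theta(x)}$ be a
stationary solution with $r>0$ of period $\ell$ and $r^2\theta'=c$. Let
$\mu_1\le\mu_2$ be the two lowest antiperiodic eigenvalues of the Hill operator
\[
S=-\partial_x\,r^2\,\partial_x+4\big(r^4-c^2/r^2\big).
\]
\begin{itemize}
\item[(i)] If $\mu_1\ge0$, then $\phi$ is linearly stable, on the line and in
the plane. If $\mu_1<0<\mu_2$, it is unstable to a period-doubling perturbation
($\kappa_1=\pi$) that does not depend on $y$.
\item[(ii)] Let $V=-A\sin^2x-B$ and $\phi=\sqrt B\cos x+i\sqrt{A+B}\sin x$, with
$A,B>0$. Then $\phi$ is linearly stable in the plane if and only if $2B\ge F$,
where
\begin{equation}\label{cf}
F=1+\Sigma G_1-\cfrac{A^2G_1^2}{1+\Sigma(G_1+G_2)-
\cfrac{A^2G_2^2}{1+\Sigma(G_2+G_3)-\cdots}},
\end{equation}
with $\Sigma=A+2B$ and $G_n=1/(4n^2-1)$.
\end{itemize}
\end{theorem}

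Part (i) establishes the first observation of Wu and Niu. Along a family of such
waves, stability cannot be lost before $\mu_1$ crosses zero. It is then lost by
period doubling, provided $\mu_1$ is simple at the crossing. Theorem \ref{t1}(i)
with $\phi_2=1$ establishes their second observation, for every periodic
potential. For a plane wave, Theorem \ref{t1}(i) reduces to the threshold that
they derived in the limit of a weak lattice.

\section{Stability Results}\label{sec:stab}

Let $\phi$ be as in Theorem \ref{t1}, and put $\rho=|\phi|^2$ and
$\theta=\theta_1+\theta_2$. The imaginary part of $H\phi=0$ is
$\nabla\cdot(\rho\nabla\theta)=0$. By periodicity, each $c_j=r_j^2\theta_j'$ is
then constant. Write $u=\phi(f+ig)$ and $v=\bar\phi(f-ig)$, where $f$ and $g$ are
complex and have multipliers $e^{i\kappa_j}$. Integration by parts over a cell
gives
\begin{align}
\cQ:=\langle\cL U,U\rangle&=\int\rho\Big(|\nabla f|^2+|\nabla g|^2
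+4\Re(\bar f\,\nabla\theta\cdot\nabla g)+4\rho|f|^2\Big),\label{Q}\\
\langle JU,U\rangle&=-4\int\rho\,\Im(\bar fg).\notag
\end{align}
We compare $\cQ$ with one-dimensional forms. For periodic functions
$W_j(x_j)\ge0$, let
\[
q_j=\int r_j^2\Big(|f'|^2+|g'|^2+4\theta_j'\Re(\bar fg')+4W_j|f|^2\Big)dx_j,
\qquad \cN_j=\int r_j^2\,\Im(\bar fg)\,dx_j,
\]
with integrals over one period. If $\rho\ge W_1+W_2$, then
\begin{equation}\label{split}
\cQ\ge\int r_2^2\,q_1\,dy+\int r_1^2\,q_2\,dx .
\end{equation}

The main step is the following lemma. It passes from two multipliers to all of them.

\begin{lemma}\label{l1}
Suppose that $q_j\ge0$ on all real periodic pairs $(f,g)$ and on all real
antiperiodic pairs. Then for each $\kappa_j$ there is a real $\nu_j$ such that
$q_j\ge\nu_j\cN_j$ on all complex pairs with multiplier $e^{i\kappa_j}$.
\end{lemma}

\begin{proof}
Drop the index $j$. Let $Z=(f,g)$ have multiplier $e^{i\kappa}$, and suppose
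first that $\cN[Z]=0$. Then $\Im(\bar fg)$ vanishes at some point $x_0$, so
$Z(x_0)$ is a complex multiple of a real vector. After multiplying $Z$ by a
constant phase, we have
\[
Z(x_0)=e^{-i\kappa/2}z,\qquad Z(x_0+\ell)=e^{i\kappa/2}z,\qquad z\in\mathbb R^2 .
\]
On $[x_0,x_0+\ell]$, the pair $\Re Z$ has equal end values and the pair $\Im Z$
has opposite end values. They therefore extend to a periodic and an antiperiodic
$H^1$ pair. The coefficients of $q$ are real, so
\[
q[Z]=q[\Re Z]+q[\Im Z]\ge0 .
\]

The rest is Finsler's argument \cite{finsler}. Take any $Z_\pm$ with multiplier
$e^{i\kappa}$ and $\cN[Z_\pm]=\pm1$. Choose the phase of $Z_-$ so that the cross
term in $\cN[Z_++Z_-]$ vanishes. Then $\cN[Z_+\pm Z_-]=0$, and the parallelogram
law gives $q[Z_+]+q[Z_-]\ge0$. Any $\nu$ between $\sup(-q[Z_-])$ and
$\inf q[Z_+]$ has the required property.
\end{proof}

\begin{lemma}\label{l2}
If $\rho\ge W_1+W_2$, and both $q_1$ and $q_2$ satisfy the hypothesis of Lemma
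\ref{l1}, then $\phi$ is linearly stable.
\end{lemma}

\begin{proof}
Fix $\kappa$, and apply Lemma \ref{l1} on each line in \eqref{split}. This gives
$\cL-\nu J\ge0$, with $\nu=-(\nu_1+\nu_2)/4$. Suppose that $\cL U=\Omega JU$ with
$U\ne0$ and $\Omega$ not real. Both $\langle\cL U,U\rangle$ and
$\langle JU,U\rangle$ are real, so both vanish. Then $U$ lies in the kernel of
the nonnegative operator $\cL-\nu J$. Hence $\Omega=\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $W_j=\epsilon_j\theta_j'^2$, where
$\epsilon_j=(1-\pi^2/(N\vartheta_j)^2)_+$. We claim that $q_j$, integrated over
$N$ periods, is nonnegative on pairs of period $N\ell_j$. If $c_j=0$, we take
$W_j=0$ and this is clear. Otherwise use $\theta_j$ as the independent variable.
The form becomes
\[
|c_j|\int\Big(|f_\theta|^2+|g_\theta|^2+4\Re(\bar fg_\theta)
+4\epsilon_j|f|^2\Big)\,d\theta
\]
on a circle of length $N\vartheta_j$, and its coefficients are constant. The mean
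values contribute a nonnegative term. A Fourier mode with wavenumber $\xi\ne0$
contributes a positive multiple of
\[
(\xi^2+4\epsilon_j-4)|\hat f|^2+|i\xi\hat g+2\hat f|^2 .
\]
This is nonnegative because $|\xi|\ge2\pi/(N\vartheta_j)$, which proves the claim.

For $N=2$, the claim covers periodic and antiperiodic pairs. Lemma \ref{l2} then
gives (i).

For (ii), let $w=\phi(f+ig)$ with real $f$ and $g$ on the $N\times N$ block, and
let $U=(w,\bar w)$. The claim gives $\cQ\ge4\int\rho(\rho-\Gamma_N)f^2$. Thus
$\cQ\ge0$. Equality forces $f=0$, and then $g$ is constant by \eqref{Q}. Since
$\cL$ has compact resolvent, $\cQ$ is coercive in $H^1$ on the real orthogonal
complement of $i\phi$. The conserved functional
\[
\mathcal E(\psi)=\int\tfrac12|\nabla\psi|^2+(V-\omega)|\psi|^2+\tfrac12|\psi|^4
\]
is phase invariant, and
$\mathcal E(\phi+w)=\mathcal E(\phi)+\frac12\cQ+O(\|w\|_{H^1}^3)$. Near the circle
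$\{e^{i\gamma}\phi\}$, the difference $\mathcal E-\mathcal E(\phi)$ is therefore
comparable to the squared $H^1$ distance from that circle. Orbital stability
follows by the usual Lyapunov argument \cite{gss}.
\end{proof}

Theorem \ref{t2}(a) is the case $\Gamma_2=0$. Condition \eqref{offset} implies
$\rho\ge\Gamma_2$, because $b_j=\min r_j^2$.

\section{Instability Results}\label{sec:inst}

We use two known tools. The first is a form of the criterion of Jones and
Grillakis \cite{jones,grillakis}. Let $\lambda_n(R)$ denote the $n$th eigenvalue
of an operator $R$, in increasing order.

\begin{lemma}\label{l3}
Let $R$ and $T$ be self-adjoint and bounded below, with compact resolvents and a
common form domain. If $R$ is invertible and $\lambda_n(R)<0<\lambda_n(T)$ for
some $n$, then $T+\lambda^2R^{-1}$ has a nontrivial kernel for some $\lambda>0$.
\end{lemma}

\begin{proof}
The $n$th eigenvalue of $T+\lambda^2R^{-1}$ is continuous in $\lambda$ and
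positive at $\lambda=0$. For large $\lambda$ the operator is negative definite on
the span of the first $n$ eigenfunctions of $R$, so that eigenvalue is negative.
\end{proof}

The second is Pontryagin's theorem \cite{bognar}: a bounded operator that is
self-adjoint for a Pontryagin inner product with $n$ negative squares has an
$n$-dimensional invariant subspace on which the inner product is nonpositive.
Applied to $\cL^{-1}J$ on $H^1$, with the inner product
$\langle\cL\cdot,\cdot\rangle$, it gives the following.

\begin{lemma}\label{l4}
If, in some class, $\cL$ is invertible and has a negative eigenvalue, then
\eqref{eig} has an eigenvector in that class with $\Omega\neq0$ and $\cQ\le0$.
\end{lemma}

\subsection{Trivial-phase solutions}

Let $\phi$ be real, and put $u=f+h$ and $v=f-h$. Then \eqref{eig} becomes
$Tf=\Omega h$ and $Hh=\Omega f$, where $T=H+2\phi^2$. Lemma \ref{l3} with $R=H$
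yields an eigenvalue $\Omega=i\lambda$ once its hypotheses hold in some class.

Since $\phi^2>0$ almost everywhere, $\lambda_n(T)>\lambda_n(H)$ in every class.
These eigenvalues are continuous in $\kappa$, and only finitely many of the
$\lambda_n(H)$ are ever negative. For those $n$ there is thus a uniform bound
$\lambda_n(T)\ge\lambda_n(H)+\varepsilon$, with $\varepsilon>0$.

Suppose that the spectrum of $H$ accumulates at $0$ from below. Then
$-\varepsilon<\lambda_n(H)<0$ for some $n$ and an open set of $\kappa$. The
one-dimensional band functions are piecewise strictly monotone, so $H$ is
invertible for almost every $\kappa$. Hence Lemma \ref{l3} applies, and $\phi$ is
unstable whatever its amplitude.

The accumulation is read off from \eqref{lame}.
\begin{itemize}
\item If one factor is $\cn(m_jx_j,k_j)$, the spectrum of $H$ contains
$[-\frac12m_j^2(1-k_j^2),0]$.
\item If both factors are $\sn$, it contains $[-\frac12m_1^2,\infty)$.
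\item If $\phi\propto\sn(m_1x,k_1)\dn(m_2y,k_2)$, it contains the two intervals
\[
\big[-\tfrac12m_1^2,\ \tfrac12\big(m_2^2(1-k_2^2)-m_1^2k_1^2\big)\big]
\quad\text{and}\quad\big[\tfrac12(m_2^2-m_1^2),\infty\big).
\]
One of them accumulates at $0$ from below unless \eqref{exc} holds.
\end{itemize}
This proves the statement for every $s$ in Theorem \ref{t2}(c).

\subsection{Solutions with zeros at large amplitude}

Two factors with zeros are covered above. So let $\phi_1$ be $\sn$ or $\cn$, and
let $\phi_2$ have no zeros. Put $u=e^{i\theta_2}(f+h)$ and
$v=e^{-i\theta_2}(f-h)$. Then \eqref{eig} becomes
\begin{equation}\label{fh}
Tf=(\Omega-M)h,\qquad Rh=(\Omega-M)f,
\end{equation}
where $R=H+\frac12\theta_2'^2$, $T=R+2|\phi|^2$ and
$M=-i(\theta_2'\partial_y+\frac12\theta_2'')$. The operator $M$ is symmetric, and
neither $R$ nor $M$ depends on $s$.

The operator $R$ is the sum of $H_1-\omega_1$ and a Hill operator in $y$ that
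annihilates $r_2>0$. The first has negative spectrum, and the spectrum of the
second starts at $0$. We may therefore fix a class in which $R$ is invertible and
has a negative eigenvalue.

Below, $C$ denotes positive constants independent of $s$. The zeros of $\phi_1$
are simple, so $|\phi|^2$ is at least $s/C$ times the squared distance to the
nodal lines. Comparison with a harmonic oscillator gives $T\ge s^{1/2}/C$ for
large $s$. In the variables $(f,h)$, the operator $\cL$ has diagonal blocks $T$
and $R$ and off-diagonal blocks $M$. Its Schur complement $R-MT^{-1}M$ tends to
$R$ as a map from $H^1$ to $H^{-1}$. So Lemma \ref{l4} applies for large $s$.

Suppose that the eigenvector it provides has real $\Omega$. By \eqref{fh},
$h\ne0$, and we normalize $\|h\|_{H^1}=1$. The inequality
\[
\cQ=4\Omega\Re\langle T^{-1}(\Omega-M)h,h\rangle\le0
\]
gives
\begin{equation}\label{om}
|\Omega|\,\|T^{-1/2}h\|\le\|T^{-1/2}Mh\|\le Cs^{-1/4}.
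\end{equation}
Hence $\|T^{1/2}f\|\le Cs^{-1/4}$ and $\|f\|\le Cs^{-1/2}$. By \eqref{fh},
$\langle Rh,h\rangle=\langle Tf,f\rangle\to0$. Since
$\langle Rh,h\rangle\ge\frac12-C\|h\|^2$, the norm $\|h\|$ stays away from zero.
Now
\[
\|h\|^2\le\|T^{1/2}h\|\,\|T^{-1/2}h\|\le Cs^{1/2}\|T^{-1/2}h\| ,
\]
so \eqref{om} gives $|\Omega|\le Cs^{1/4}$. It follows that
\[
\|Rh\|_{H^{-1}}\le C(1+|\Omega|)\|f\|\le Cs^{-1/4}.
\]
For large $s$ this contradicts the invertibility of $R$. Thus $\Omega$ is not
real, and $\phi$ is unstable.

\subsection{Solutions at small amplitude}

The mechanism is the scattering of two condensate atoms into two other Bloch
states \cite{wn}, that is, a collision of eigenvalues of opposite Krein signature
\cite{br}. We must show that a collision occurs, that it involves only two
eigenvalues, and that their coupling is not zero. In this subsection the solution
is written as $\sqrt s\,\phi$, with $\phi$ fixed.

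\begin{lemma}\label{l5}
Suppose that, for $\kappa$ near $\kappa^0$, the operator $H$ with multipliers
$e^{i(p_j\pm\kappa_j)}$ has a simple eigenvalue $e_\pm(\kappa)$, with normalized
eigenfunction $u_\pm$. Suppose that $\delta=e_++e_-$ vanishes at $\kappa^0$ and
takes negative values arbitrarily close to $\kappa^0$. If
$\beta=\int\bar\phi^2u_+u_-$ is not zero at $\kappa^0$, then $\sqrt s\,\phi$ is
unstable for all sufficiently small $s$.
\end{lemma}

\begin{proof}
At $s=0$, the operator $J\cL=\operatorname{diag}(H,-H)$ is self-adjoint. It has
the eigenvalues $e_+$ and $-e_-$, with eigenvectors $(u_+,0)$ and $(0,\bar u_-)$,
and this pair is isolated from the rest of the spectrum. By analytic perturbation
theory \cite{kato}, for small $s$ the pair continues into the eigenvalues of
\[
\begin{pmatrix}e_++sa_+&s\bar\beta\\-s\beta&-e_--sa_-\end{pmatrix}+O(s^2),
\qquad a_\pm=\int|\phi|^2|u_\pm|^2>0,
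\]
uniformly near $\kappa^0$. By the intermediate value theorem, there are
$\kappa(s)\to\kappa^0$ with $\delta(\kappa(s))=-s\,(a_++a_-)(\kappa^0)$. At
$\kappa(s)$ the discriminant of the matrix is
$-4s^2|\beta(\kappa^0)|^2+o(s^2)$. The two eigenvalues cannot both be real.
\end{proof}

We recall the Bloch solutions of the Lam\'e equation \cite{ww,mw}, dropping the
index $j$. For $k>0$ only one gap is open, and they form two real-analytic
families.
\begin{itemize}
\item The \emph{lower} family has parameter $\xi\in\mathbb R/2\pi\mathbb Z$ and
multiplier $e^{i\xi}$. Its energy is even in $\xi$ and increasing on $[0,\pi]$.
\item The \emph{upper} family has parameter $\xi\in\mathbb R$ and multiplier
$-e^{i\xi}$. Its energy is even in $\xi$, increasing in $|\xi|$, and equal to
$(|\xi|+\pi)^2/(2\ell^2)+O(1)$. The value $\xi=0$ gives $\sn$.
\end{itemize}
For $k=0$ there is the single family $e^{i\xi x/\ell}$. We call a member of a
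family a \emph{mode} $P$, with function $\Phi_P$ and energy $E(P)$. We write
$P+t$ for the mode whose parameter is larger by $t$. The modes with a given
multiplier form an eigenbasis. For $k>0$, each factor in \eqref{sol} is a
multiple of a mode.

\begin{lemma}\label{l6}
Let $k>0$. Let $P_0,P_+,P_-$ be distinct modes, of which one or three are lower,
with $E(P_+)+E(P_-)=2E(P_0)$. If $\bar\Phi_{P_0}^2\Phi_{P_+}\Phi_{P_-}$ has
period $\ell$, then its integral over a period is not zero.
\end{lemma}

\begin{proof}
Scale so that $m=1$. Let $\wp$ have periods $2K$ and $2iK'$, and put $z=x-iK'$.
Then $k^2\sn^2x=\wp(z)+\frac13(1+k^2)$. The modes are Hermite's solutions
\cite{ww},
\[
\frac{\sigma(z+a)}{\sigma(z)\sigma(a)}\,e^{-\zeta(a)z}
=\frac1z\exp\Big(-\tfrac12\wp(a)z^2-\tfrac16\wp'(a)z^3+O(z^4)\Big),
\qquad \wp(a)=\tfrac23(1+k^2)-2E .
\]
For real $x$, conjugation replaces $a$ by $-a$, up to a constant factor. In the
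bands $\wp'(a)=iY$ with $Y$ real, and the modes correspond one-to-one to the real
points of the curve
\[
Y^2=\Pi(E):=4(2E-k^2)(2E-1)(2E-1-k^2).
\]

The integrand therefore extends to a meromorphic function of period $2K$, which
is multiplied by a constant $\chi$ under $x\to x+2iK'$. Its only pole in the
rectangle $|\Re x|<K$, $0<\Im x<2K'$ is at $iK'$. By the expansion above, the
residue is a nonzero multiple of $Y(P_+)+Y(P_-)-2Y(P_0)$. Integration around the
rectangle shows that $2\pi i$ times the residue equals $1-\chi$ times the
integral over a period.

If that integral vanished, the point $(E,Y)$ of $P_0$ would be the midpoint of
those of $P_\pm$. At most two modes share an energy, so the three points would
have distinct energies and lie on a line $Y=\alpha E+\gamma$. These energies
would be the three simple zeros of the cubic $\Pi(E)-(\alpha E+\gamma)^2$. This
cubic is negative below the spectrum and in the gap. It therefore has an even
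number of zeros in the lower band, contrary to the hypothesis.
\end{proof}

We now apply Lemma \ref{l5} to products of modes, for which $\beta$ is the
product of an $x$-integral and a $y$-integral. Up to exchanging $x$ and $y$, the
following two cases cover Theorem \ref{t2}(b) and the solution \eqref{exc}.

\medskip\noindent\emph{Case 1: $k_1,k_2>0$, both factors are lower modes, and
$\vartheta_1>\pi/2$.}
Let $P_1$ be the mode of $\phi_1$. Take $\kappa_2=0$ and
$u_\pm\propto\Phi_{P_1\pm\kappa_1}\phi_2$. These are the lowest eigenfunctions
for their multipliers, and their eigenvalues are simple. We have
\[
\delta=E(P_1+\kappa_1)+E(P_1-\kappa_1)-2E(P_1).
\]
This vanishes at $\kappa_1=0$. It is negative at $\kappa_1=\pi$, because
$\vartheta_1>\pi/2$. Let $\kappa_1^0$ be its largest zero in $[0,\pi)$. If
$\kappa_1^0=0$, then $\beta\propto\int|\phi|^4>0$. Otherwise $\beta\ne0$ by Lemma
\ref{l6}. In both situations Lemma \ref{l5} applies.

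\medskip\noindent\emph{Case 2: $\phi_1$ is an upper mode or $k_1=0$, and $\phi_2$
has no zeros.}
We first choose modes $P_\pm$ in the $x$-direction, with the multiplier of
$\phi_1$, such that
\[
\delta_1(t)=E(P_++t)+E(P_--t)-2\omega_1
\]
changes sign at a point $t_0$ where the $x$-integral is not zero.
\begin{itemize}
\item If $k_1>0$, let $P_+$ be the mode of $\phi_1$, and let $P_-$ be the lower
mode with the same multiplier. The analytic function $\delta_1$ is negative at
$0$ and tends to $+\infty$, so it changes sign at some $t_0$. There the three
energies are distinct and exactly one mode is lower. Lemma \ref{l6} applies.
\item If $k_1=0$, take $\Phi_{P_\pm}=e^{\pm im_1x}$. Then
$\delta_1=(m_1+t/\ell_1)^2-m_1^2$ and $t_0=0$. Since
$\phi_1=\sqrt{B_1}\cos m_1x\pm i\sqrt{A_1+B_1}\sin m_1x$, the $x$-integral is
$\int\bar\phi_1^2=-A_1\ell_1/2\neq0$.
\end{itemize}
In the $y$-direction, let $P_2$ be the mode of $\phi_2$. If $k_2=0$, let $P_2$ be
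one of $e^{\pm im_2y}$ that occurs in $\phi_2$. In either case
$\int\bar\phi_2^2\Phi_{P_2}^2\ne0$. Put
\[
u_\pm\propto\Phi_{P_\pm\pm\kappa_1}(x)\,\Phi_{P_2\pm\kappa_2}(y),\qquad
\delta_2(\kappa_2)=E(P_2+\kappa_2)+E(P_2-\kappa_2)-2\omega_2 .
\]
Then $\delta=\delta_1(\kappa_1)+\delta_2(\kappa_2)$. Near $(t_0,0)$ we have
$\beta\ne0$, and $\delta$ is strictly monotone in $\kappa_1$. It remains to find
a zero of $\delta$ near $(t_0,0)$ at which both $e_\pm$ are simple.

The function $\delta_2$ is even and analytic, and $\delta_2(0)=0$. It is not
identically zero. Indeed, it is unbounded unless $P_2$ is a lower mode. For a
lower mode with parameter $\xi$, the equality $\delta_2(\pi)=0$ forces
$\cos\xi=0$. Let $D(E)$ be half the Floquet discriminant, so that
$D(E(\xi))=\cos\xi$. The function $D+1$ is entire of order $\frac12$, and its
zeros are real and lie at or above the top of the lower band \cite{mw}. Its
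Hadamard product shows that $D'<0<D''$ inside that band. Where $\cos\xi=0$, we
thus have $\delta_2''(0)=2E''=-2D''E'^2/D'>0$.

Let $n$ be the order of the zero of $\delta_1$ at $t_0$. It is odd, because
$\delta_1$ changes sign. Taking real $n$th roots in
$\delta_1(\kappa_1)=-\delta_2(\tau^n)$ gives a curve of zeros of $\delta$,
\[
\kappa_1=t(\tau),\qquad\kappa_2=\tau^n,\qquad t(0)=t_0,
\]
where $t(\tau)$ is analytic, even and not constant. On this curve, $e_+$ fails to
be simple only if
\begin{equation}\label{coin}
E(P_1'+t(\tau))-E(P_++t(\tau))=E(P_2+\tau^n)-E(P_2'+\tau^n)
\end{equation}
for some other pair of modes $(P_1',P_2')$ with the multipliers of $\phi$. Only
finitely many pairs have low enough energy to matter. Each equation \eqref{coin}
is analytic in $\tau$, so it either fails for all small $\tau\ne0$ or holds
identically.

Suppose that it holds identically. Its left side is even in $\tau$. Hence
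$E(P_2+t)-E(P_2'+t)$ is even in $t$, first near $0$ and then on all of
$\mathbb R$. It follows that $\Lambda(P_2')=\Lambda(P_2)$, where
\[
\Lambda(P)=\lim_{t\to\infty}\frac{E(P+t)-E(P-t)}{t}.
\]
This limit is $0$ for a lower mode, and $2\xi/\ell^2$ for any other mode with
parameter $\xi$. It distinguishes any two modes with the same multiplier, except
for $\cn$ and $\sn$ when $k>0$. As $\phi_2$ has no zeros, $P_2'=P_2$. Since
$t(\tau)$ is not constant, \eqref{coin} now gives $E(P_1'+t)=E(P_++t)$ for all
$t$. Then $P_1'$ and $P_+$ have the same $\Lambda$ and the same energy, so they
coincide. This contradicts the choice of the pair.

The same argument applies to $e_-$. Both eigenvalues are therefore simple for
small $\tau\ne0$, and Lemma \ref{l5} applies. This completes the proof of Theorem
\ref{t2}.\qed

\section{Results for One-Dimensional Lattices}\label{sec:one}

\begin{proof}[Proof of Theorem \ref{t3}(i)]
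In Section \ref{sec:stab}, take $\phi_2=1$, $W_1=r^2$ and $W_2=0$. Then $q_2\ge0$,
and
\begin{equation}\label{qS}
q_1=\langle Sf,f\rangle+\int r^2|g'+2\theta'f|^2 .
\end{equation}
Suppose that $\mu_1\ge0$. Then $q_1\ge0$ on antiperiodic pairs. Consider a real
periodic pair. If $f$ has a zero, its restriction to a period beginning at that
zero extends antiperiodically, so $q_1\ge0$ by \eqref{qS}. Otherwise we may
assume that $f>0$. Replacing $f$ by $f-\min f$ leaves $f'$ and
$\int r^2\theta'fg'=c\int fg'$ unchanged, and decreases $\int r^4f^2$. The new
function has a zero, so again $q_1\ge0$. Lemma \ref{l2} gives stability in the
plane, which includes stability on the line.

Suppose that $\mu_1<0<\mu_2$, and work on the line in class $\pi$, where
$\cQ=q_1$. On antiperiodic functions, $g\mapsto g'$ is a bijection from $H^1$ to
$L^2$. By \eqref{qS}, $\cL$ is then invertible and has exactly one negative
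eigenvalue. Let $U=(u,v)$ be the eigenvector given by Lemma \ref{l4}. If $\Omega$
were real, then $(\bar v,\bar u)$ would be an eigenvector in the same class, with
eigenvalue $-\Omega$ and the same value of $\cQ$. The two eigenvectors would be
$\cL$-orthogonal, so $\cQ\le0$ would hold on a two-dimensional space. This is
impossible, and $\Omega$ is not real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Consider perturbations $w(x,t)\cos\eta y$, where $0\le\eta\le1$ and $w$ has
period $\pi$. Since $\phi$ is antiperiodic, they have $\kappa_1=\pi$. They evolve
by $w_t=-i\cM w$, where the real-linear operator $2\cM$ has the quadratic form
\[
\frac1\pi\int_0^\pi\Big(|w'|^2+(\eta^2-1)|w|^2+4(\Re\bar\phi w)^2\Big)dx .
\]
This form is positive definite on functions of mean zero. Fix the mean $w_0$ of
$w$, and minimize over the remaining part. With inner products taken as averages,
completing the square gives the minimum
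\[
(\eta^2-1)|w_0|^2+4\langle(1+\cK)^{-1}n_0,n_0\rangle,\qquad n_0=\Re(\bar\phi w_0).
\]
Here $\cK\ge0$ acts on antiperiodic functions by
\[
\cK f=4B\cos x\;G(f\cos x)+4(A+B)\sin x\;G(f\sin x).
\]
The operator $G$ multiplies $e^{\pm2inx}$ by $G_n=1/(4n^2-1+\eta^2)$ for
$n\ge1$, and multiplies constants by $G_0=0$. On the functions
$\chi_n=e^{i(2n+1)x}$ with $n\ge0$,
\[
\cK\chi_n=\Sigma(G_n+G_{n+1})\chi_n-A(G_n\chi_{n-1}+G_{n+1}\chi_{n+1}).
\]
Because $G_0=0$, their span is invariant, and so is its complex conjugate. On
each span, $\cK$ is a compact Jacobi matrix. Hence
$\langle(1+\cK)^{-1}\chi_0,\chi_0\rangle=1/F(\eta)$, where $F(\eta)>0$ is the
convergent continued fraction \eqref{cf} with these $G_n$. The minimum equals
\[
h_1(\eta)(\Re w_0)^2+h_2(\eta)(\Im w_0)^2,\qquad
h_1=\eta^2-1+\frac{2B}{F(\eta)},\qquad h_2=h_1+\frac{2A}{F(\eta)} .
\]

If $2B\ge F(0)$, the form is nonnegative at $\eta=0$. Then $\mu_1\ge0$ by
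\eqref{qS}, and $\phi$ is linearly stable by part (i).

If $2B<F(0)$, then $h_1(0)<0<h_1(1)$. At the first zero of $h_1$ we have $h_2>0$,
so $h_1<0<h_2$ for slightly smaller $\eta$. Let $X$ be the real space of
functions with $w(-x)=\overline{w(x)}$. The operator $\cM$ preserves $X$ and
$iX$, and $w_0$ is real on $X$ and imaginary on $iX$. For $f,g\in X$, write
$\cM(f+ig)=Rf+iTg$. The evolution becomes $f_t=Tg$ and $g_t=-Rf$. Since
$h_1<0<h_2$, the operator $R$ is invertible with one negative eigenvalue, and
$T>0$. Lemma \ref{l3} gives a solution growing like $e^{\lambda t}$.
\end{proof}

Since $F=1/\langle(1+\cK)^{-1}\chi_0,\chi_0\rangle$, we have $1<F\le1+\Sigma/3$.
The solution is therefore stable if $4B\ge A+3$, and unstable if $B\le\frac12$.
For $A=1$, it is stable at $B=1$. At $B=\frac12$ we have $h_1(0)<0<h_2(0)$, so it
is unstable already on the line. These are the two outcomes seen in the
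simulations of \cite{bcdk}. As $A\to0$, the boundary tends to $B=\frac34$.
Theorem \ref{t1}(i) gives the condition $B\ge\frac34(1+A/B)$ for this solution,
and is thus sharp in that limit.

\section{Summary and Conclusions}

We have classified the exact solutions of \cite{dfk} into three groups. Solutions
without zeros whose phase advances by at most $\pi/2$ per cell are linearly
stable at every amplitude. The other solutions without zeros are unstable at
small amplitude, and are stable once the offset satisfies \eqref{offset}.
Solutions with zeros are unstable at large amplitude. Those with trivial phase
are unstable at every amplitude, except possibly for \eqref{exc}.

These results make precise the conclusion of \cite{dfk} that a large number of
atoms stabilizes the condensate. Within this family, it does so exactly when the
condensate has no zeros. The size of the offset relative to the modulation is not
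what decides stability. In a sinusoidal lattice, any fixed ratio $B_j/A_j$ gives
an unstable solution at small amplitude. On the other hand, for $A_1=A_2=A$,
condition \eqref{trig} is met by offsets that grow only like $A^{1/3}$.

Two questions remain open. First, for lattices that vary in both directions, we
have not located the boundary between the stable and unstable ranges of Theorem
\ref{t2}(b). For $k_j=0$, $m_j=A_j=1$ and $B_1=B_2=B$, condition \eqref{trig}
proves stability for $B\ge1.57$. It does not decide the values $B=\frac12$ and
$B=1$ simulated in \cite{dfk}. Second, instability at all amplitudes is not
proved for \eqref{exc}, or for solutions with zeros in one direction and a
current in the other.

\end{document}
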